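\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\dto}{\xrightarrow{D}}
\newcommand{\tb}{\tilde{\beta}_p}

\title[A Short Proof for ML Estimation in the $p$-Spin Curie-Weiss Model]{A Short Proof of the Phase Transitions of the Maximum Likelihood Estimates in the $p$-Spin Curie-Weiss Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Mukherjee, Son, and Bhattacharya on the limit laws of the maximum likelihood (ML) estimates in the $p$-spin Curie-Weiss model, $p\geq 3$. Earlier proofs begin by establishing limit theorems for the model at parameters that vary with the number of spins. Ours needs asymptotics only at fixed parameters, and these come from Stirling's formula and dominated convergence. A single tail formula then gives the Gaussian limits, the non-Gaussian limits at rate $N^{3/4}$, and all the mixtures on the critical curve, including those with mass at $-\infty$. The region of inconsistency takes one more paragraph.
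\end{abstract}

\maketitle

\section{Introduction}

Ising models describe binary variables that interact in pairs along the edges of a graph. In their $p$-spin versions the variables interact in groups of size $p$. In either case the data often consist of one spin configuration, from which the parameters have to be estimated. Rates of estimation are known for large classes of graphs (cf.~\cite{BM,chatterjee,GM}), whereas limiting distributions require more structure. For pair interactions on the complete graph, the limit laws of the maximum likelihood (ML) estimates were found by Comets and Gidas \cite{CG}.

The higher-order analogue of their setting is the $p$-spin Curie-Weiss model
\begin{equation}\label{eq:model}
\p_{\beta,h}(\bs)\ \propto\ \exp\{N(\beta X^p+hX)\},\qquad X:=\frac1N\sum_{i=1}^N\sigma_i,\qquad \bs\in\{-1,1\}^N.
\end{equation}
Mukherjee, Son, and Bhattacharya \cite{MSB} determined, for every $p\geq3$, $\beta\geq0$, and $h\in\R$, the limit law of the ML estimate of each parameter when the other is known. The answer splits into more than a dozen cases. In this paper we prove all of them from three ingredients.

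\begin{itemize}
\item A count of zeros describes the maximizers of the function $H$ that governs the law of $X$ (Lemma \ref{lem:H}).
\item Dominated convergence gives the limit of $\e\phi_N(X)$ at a fixed parameter, for test functions $\phi_N$ that may grow exponentially on the scale of the fluctuations of $X$ (Lemma \ref{lem:laplace}).
\item The likelihood ratio of a nearby parameter is such a test function, once it is normalized at the maximizer of $H$ where it is largest. This gives one formula for both tails of both estimates (Proposition \ref{prop:tail}).
\end{itemize}

\subsection{Related Work on Mean-Field Estimation}

The proof in \cite{MSB} rests on a limit theorem for $X$ under perturbed parameters $(\beta_N,h_N)$. It tracks the maximizers of the perturbed function $H$, and in each of three regimes it proves a concentration bound, expands the partition function, and identifies a moment generating function. Further lemmas decide which maximizer a perturbation selects. Bhowal and Mukherjee \cite{BhM} also go through perturbed limit theorems, for the Potts model.

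The closest later work is that of Can and R\"ollin \cite{CR}. Using Stein's and Laplace's methods, they prove the perturbed limit theorem for general mean-field models, with Wasserstein rates. From it they deduce limit laws for ML estimates under nondegeneracy conditions at the maximizers. Can and Dang \cite{CD} recently applied this to the cubic model. We obtain no rates. In exchange, our proof needs no perturbed limit theorem, Stein equation, concentration bound, or conditioning, and it includes the degenerate cases in which $0$ maximizes $H$.

Several ideas below are borrowed. The reduction \eqref{eq:score} is the first step of the proof in \cite{MSB}, and the explanation of the atom at zero by the selection of a maximizer is also from there. The facts in Lemma \ref{lem:H} are from \cite{MSBcmp}, and we reprove them along similar lines. Laplace's method for Curie-Weiss limit theorems goes back at least to Ellis, Newman, and Rosen \cite{EN,ENR}. Computing a limit under a nearby law by weighting with the likelihood ratio is the idea of Le Cam's third lemma \cite[Chapter 6]{vdV}. Our contribution is to combine these into Proposition \ref{prop:tail}. No result from the cited works is used in the proofs.

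\subsection{Organization}

Section \ref{sec:results} states the results and Section \ref{sec:proofs} proves them. Section \ref{sec:perturbed} recovers the perturbed limit theorem as a by-product. The two lemmas are proved in the Appendix.

\section{Main Results}\label{sec:results}

Fix $p\geq3$ and $(\beta,h)\in\Theta:=[0,\infty)\times\R$, and let $\bs\sim\p=\p_{\beta,h}$ with $N\geq2$. As in \cite{MSB}, the estimate $\hat h_N$ maximizes the likelihood over all real values of the field, with $\beta$ known. The estimate $\hat\beta_N$ maximizes it over all real values of the inverse temperature, with $h$ known. If the likelihood is increasing or decreasing on the whole line, the estimate is $+\infty$ or $-\infty$, respectively. Convergence in distribution is understood on $[-\infty,\infty]$, as $N\to\infty$.

\subsection{Preparations}

For $x\in[-1,1]$, let
\[
H(x)=H_{\beta,h}(x):=\beta x^p+hx-I(x),\qquad I(x):=\tfrac{1+x}2\log(1+x)+\tfrac{1-x}2\log(1-x).
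\]
Note that $H'(0)=h$ and $H''(0)=-1$. Let $M$ be the set of global maximizers of $H$, let $K:=|M|$, and put $\tb:=\sup\{\beta\geq0:\max H_{\beta,0}=0\}$.

\begin{definition}[\cite{MSB}]
The point $(\beta,h)$ is \emph{$p$-regular} if $M=\{m_*\}$ and $H''(m_*)<0$. It is \emph{$p$-special} if $M=\{m_*\}$ and $H''(m_*)=0$. It is \emph{$p$-critical} if $K\geq2$.
\end{definition}

The following lemma is proved in Appendix \ref{app:H}.

\begin{lem}\label{lem:H}
Let $(\beta,h)\in\Theta$.
\begin{enumerate}
\item[(a)] All local maximizers of $H$ lie in $(-1,1)$. If $H''(m)=0$ at one of them, then it is the only one, $m\neq0$, and $H^{(3)}(m)=0>H^{(4)}(m)$.
\item[(b)] If $h\neq0$, then $0\notin M$. If $p$ is odd, then $K\leq2$, and $M$ is not a symmetric pair. If $p$ is even and $h\neq0$, then $K\leq2$, and all points of $M$ have the sign of $h$.
\item[(c)] If $h=0$, then $M$ equals $\{0\}$, $\{0\}\cup S$, or $S$, according as $\beta<\tb$, $\beta=\tb$, or $\beta>\tb$. Here $S=\{m\}$ for odd $p$ and $S=\{-m,m\}$ for even $p$, with some $m>0$ depending on $\beta$ and $p$.
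\end{enumerate}
\end{lem}

Write $M=\{m_1<\dots<m_K\}$. Set
\begin{equation}\label{eq:weights}
a_k:=-H''(m_k),\qquad b_k:=\frac{a_k}{p^2m_k^{2p-2}}\ \ (m_k\neq0),\qquad
p_k:=\frac{[(1-m_k^2)a_k]^{-1/2}}{\sum_{i=1}^K[(1-m_i^2)a_i]^{-1/2}},
\end{equation}
with $p_1:=1$ when $K=1$. Let $Z\sim\cN(0,1)$ and $\gamma_p:=\p(Z^p\leq\e Z^p)$. The half-normal law $\cN^{\pm}(0,v)$ is the law of $\pm\sqrt v\,|Z|$.

The six theorems below together form the main result of \cite{MSB}.

\subsection{ML Estimate of $h$}

\begin{thm}[Regular points]\label{thm:hreg}
If $(\beta,h)$ is $p$-regular, then
\[N^{1/2}(\hat h_N-h)\dto\cN(0,-H''(m_*)).\]
\end{thm}

\begin{thm}[Special points]\label{thm:hspec}
If $(\beta,h)$ is $p$-special, then $N^{3/4}(\hat h_N-h)$ converges in distribution to the law with distribution function
\[
G_1(t):=F_0\Big(\int_{\R}u\,\mathrm dF_t(u)\Big),
\]
where $F_t$ is the distribution function with density proportional to $\exp\{H^{(4)}(m_*)u^4/24+tu\}$.
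\end{thm}

\begin{thm}[Critical points]\label{thm:hcrit}
If $(\beta,h)$ is $p$-critical, then $N^{1/2}(\hat h_N-h)$ has the following limit law.
\begin{enumerate}
\item If $p$ is odd, or $p$ is even and $h\neq0$, then $K=2$ and the limit is
\[\tfrac{p_1}2\cN^-(0,a_1)+\tfrac{1-p_1}2\cN^+(0,a_2)+\tfrac12\delta_0.\]
\item If $p$ is even, $h=0$, and $\beta>\tb$, then $K=2$ and the limit is $\frac12\cN(0,a_1)+\frac12\delta_0$.
\item If $p$ is even and $(\beta,h)=(\tb,0)$, then $K=3$ and the limit is $p_1\cN(0,a_1)+(1-p_1)\delta_0$.
\end{enumerate}
\end{thm}

\subsection{ML Estimate of $\beta$}

\begin{thm}[Regular points]\label{thm:breg}
Let $(\beta,h)$ be $p$-regular.
\begin{enumerate}
\item If $m_*\neq0$, then $N^{1/2}(\hat\beta_N-\beta)\dto\cN\big(0,-H''(m_*)/(p^2m_*^{2p-2})\big)$.
\item If $m_*=0$, which means that $h=0$ and $\beta<\tb$, then
\[
\hat\beta_N\dto
\begin{cases}
\frac12\delta_{-\tb}+\frac12\delta_{\tb}&\text{for odd }p,\\
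\gamma_p\delta_{-\infty}+(1-\gamma_p)\delta_{\tb}&\text{for even }p.
\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{thm}[Special points]\label{thm:bspec}
If $(\beta,h)$ is $p$-special, then $N^{3/4}(\hat\beta_N-\beta)$ converges in distribution to the law with distribution function $G_2(t):=G_1(p|m_*|^{p-1}t)$.
\end{thm}

\begin{remark}
The formula printed in \cite{MSB} amounts to $G_1(pm_*^{p-1}t)$. This agrees with ours unless $p$ is even and $m_*<0$. At that special point the printed expression decreases in $t$, so the absolute value is needed.
\end{remark}

\begin{thm}[Critical points]\label{thm:bcrit}
If $(\beta,h)$ is $p$-critical, then $N^{1/2}(\hat\beta_N-\beta)$ has the following limit law.
\begin{enumerate}
\item If $p$ is odd and $(\beta,h)\neq(\tb,0)$, or $p$ is even and $h>0$, it is
\[\tfrac{p_1}2\cN^-(0,b_1)+\tfrac{1-p_1}2\cN^+(0,b_2)+\tfrac12\delta_0.\]
\item If $p$ is odd and $(\beta,h)=(\tb,0)$, it is
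$\frac{p_1}2\delta_{-\infty}+\frac{1-p_1}2\cN^+(0,b_2)+\frac12\delta_0$.
\item If $p$ is even and $h<0$, it is
$\frac{p_1}2\cN^+(0,b_1)+\frac{1-p_1}2\cN^-(0,b_2)+\frac12\delta_0$.
\item If $p$ is even, $h=0$, and $\beta>\tb$, it is $\cN(0,b_1)$.
\item If $p$ is even and $(\beta,h)=(\tb,0)$, it is
\[p_2\gamma_p\delta_{-\infty}+p_1\cN^+(0,b_1)+(1-p_1-p_2\gamma_p)\delta_0.\]
\end{enumerate}
\end{thm}

\subsection{Summarizing the Phase Diagram}

One rule produces all the limits at rate $N^{1/2}$. Rank the points of $M$ by the value of $x$ when estimating $h$, and by the value of $x^p$ when estimating $\beta$. The highest ranked points determine the limit law to the right of zero, and the lowest ranked points determine it to the left. The remaining mass sits at zero.

\section{Proofs of the Main Results}\label{sec:proofs}

Put $r:=4$ at special points and $r:=2$ otherwise, and let
\[n:=N^{1/r}.\]
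By Lemma \ref{lem:H}, the first nonvanishing derivative of $H$ at each $m_k$ is $H^{(r)}(m_k)<0$. Let $Y_k$ have density proportional to $\exp\{H^{(r)}(m_k)y^r/r!\}$. Thus $Y_k$ is symmetric, and $Y_k\sim\cN(0,1/a_k)$ if $r=2$. Let $\cX_N:=\{-1,-1+\frac2N,\dots,1\}$ be the range of $X$, and let $D(x):=\min_k|x-m_k|$.

\begin{definition}
A sequence of functions $\phi_N:\cX_N\to\R$ is \emph{tame}, with \emph{local limit} $\psi_k$ at $m_k$ for $1\leq k\leq K$, if the following hold.
\begin{enumerate}
\item[(i)] There is a constant $C$ with $|\phi_N(x)|\leq Ce^{CnD(x)}$ for all $N$ and $x$.
\item[(ii)] For each $k$ and almost every $y\in\R$, we have $\phi_N(x_N)\to\psi_k(y)$ whenever $x_N\in\cX_N$ and $n(x_N-m_k)\to y$.
\end{enumerate}
\end{definition}

The next lemma is the only asymptotic fact about the model that we need. It is proved in Appendix \ref{app:laplace}.

\begin{lem}\label{lem:laplace}
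Let $(\beta,h)\in\Theta$. For every tame sequence,
\[
\e\phi_N(X)\to\sum_{k=1}^Kp_k\,\e\psi_k(Y_k).
\]
This also holds for $\beta<0$, with $r=2$, if $M$ is a single point of $(-1,1)$ at which $H''<0$.
\end{lem}

To treat both tails of both estimates together, let $(g,\Delta_N)$ be any of the four pairs
\[
g(x)=\pm x,\quad\Delta_N=\pm(\hat h_N-h),\qquad\text{or}\qquad g(x)=\pm x^p,\quad\Delta_N=\pm(\hat\beta_N-\beta),
\]
with matching signs. Shifting the unknown parameter by $\pm s$ from its true value adds $sNg(X)-\log\e e^{sNg(X)}$ to the log-likelihood. This function of $s$ is strictly concave, since its second derivative is minus a positive variance. Its maximizer $\Delta_N$ therefore exceeds $s$ exactly when its derivative at $s$ is positive. Hence, for every real $s$,
\begin{equation}\label{eq:score}
\Delta_N>s\quad\Longleftrightarrow\quad g(X)>\frac{\e[g(X)e^{sNg(X)}]}{\e[e^{sNg(X)}]}.
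\end{equation}

Call $m_k$ \emph{leading} if $g(m_k)=\max_Mg$. Let $w$ be the sum of the $p_k$ over the leading points.

\begin{prop}[Tail formula]\label{prop:tail}
Let $m=m_j$ be a leading point. Put $\lambda:=|g'(m)|$, $Y:=Y_j$, and $\mu(s):=\e[Ye^{sY}]/\e[e^{sY}]$. Then, for every $t>0$,
\[
\p\big(N^{1-1/r}\Delta_N>t\big)\to
\begin{cases}
w\,\p\big(Y>\mu(\lambda t)\big)&\text{if }\lambda>0,\\[2pt]
w\,\p\big(g(Z)>\e g(Z)\big)&\text{if }\lambda=0.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $d:=1$ if $\lambda>0$, and $d:=p$ if $\lambda=0$. In the second case $g(x)=\pm x^p$, the only leading point is $m=0$, and $H''(0)=-1$ gives $r=2$ and $Y\sim\cN(0,1)$. Define
\[
V_N(x):=n^d\big(g(x)-g(m)\big),\qquad L_N(x):=e^{tn(g(x)-g(m))}.
\]
By \eqref{eq:score} with $s=tn/N$, the event in question is
\[
\{V_N(X)>\tau_N\},\qquad\text{where }\ \tau_N:=\frac{\e[V_N(X)L_N(X)]}{\e L_N(X)}.
\]

We first check that $L_N$ and $V_NL_N$ are tame. Let $m_k$ be a point of $M$ nearest to $x$, and write $y=n(x-m_k)$, so that $|y|=nD(x)$. We use $|g|\leq1$ and $|g'|\leq p$ on $[-1,1]$.
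\begin{itemize}
\item If $m_k$ is leading, then $|V_N(x)|\leq p|y|^d$ and $L_N(x)\leq e^{tp|y|}$. The local limits of $V_N$ and $L_N$ at $m_k$ are $v_k(y):=g^{(d)}(m_k)y^d/d!$ and $\ell_k(y):=e^{tg'(m_k)y}$.
\item Otherwise $\delta:=g(m)-g(m_k)>0$, and we have $|V_N(x)|\leq2n^d$ and $L_N(x)\leq e^{-t\delta n}e^{tp|y|}$. Since $n^de^{-t\delta n}\to0$, both $L_N$ and $V_NL_N$ have local limit $0$ at $m_k$. Also $V_N(x_N)\to-\infty$ whenever $x_N\to m_k$.
\end{itemize}
These bounds give (i), so both sequences are tame.

A second leading point can occur only if $p$ is even, $g(x)=\pm x^p$, and that point is $-m\neq m$. In that case $H(m)=H(-m)$ forces $h=0$, so $H$ is even. Because $Y$ is symmetric, the pair $(v_k(Y_k),\ell_k(Y_k))$ therefore has the same law at every leading point. It is the law of
\[
(V,L):=(\lambda Y,e^{t\lambda Y})\ \text{ if }\lambda>0,\qquad (V,L):=(g(Z),1)\ \text{ if }\lambda=0.
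\]
Lemma \ref{lem:laplace} now gives $\tau_N\to\tau:=\e[VL]/\e L$. In the two cases $\tau$ equals $\lambda\mu(\lambda t)$ and $\e g(Z)$, respectively.

At a leading point the equation $v_k(y)=\tau$ has finitely many solutions. So the indicators $\mathbf 1\{V_N>\tau_N\}$ are tame, with local limit $\mathbf 1\{v_k>\tau\}$ at the leading points and $0$ at the others. By Lemma \ref{lem:laplace} again, $\p(V_N(X)>\tau_N)\to w\,\p(V>\tau)$.
\end{proof}

If $r=2$ and $\lambda>0$, then $\mu(s)=s/a_j$, and the tail formula becomes
\begin{equation}\label{eq:gauss}
\p\big(N^{1/2}\Delta_N>t\big)\to\frac w2\,\p\Big(\frac{\sqrt{a_j}}{\lambda}\,|Z|>t\Big),\qquad t>0.
\end{equation}
Here $a_j/\lambda^2$ equals $a_j$ when estimating $h$, and $b_j$ when estimating $\beta$.

For random variables $\xi_N$ and a law $\nu$ on $[-\infty,\infty]$, we have $\xi_N\dto\nu$ as soon as $\p(\xi_N>t)\to\nu((t,\infty])$ and $\p(\xi_N<-t)\to\nu([-\infty,-t))$ for all $t>0$. So it remains to read off these tails for the two signs of $g$.

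\subsection{Proofs of Theorems \ref{thm:hreg}, \ref{thm:hspec}, \ref{thm:breg}, and \ref{thm:bspec}}

Here $K=1$, so $m_*$ is leading for both signs and $w=1$. At regular points, \eqref{eq:gauss} gives Theorem \ref{thm:hreg} and Theorem \ref{thm:breg}(1).

At special points, $\lambda=1$ for $\hat h_N$, and $\lambda=p|m_*|^{p-1}>0$ for $\hat\beta_N$. Both tails tend to $\p(Y>\mu(\lambda t))$. The function $\mu$ is continuous, odd, and increasing, being the derivative of the even convex function $\log\e e^{sY}$. It is unbounded because $Y$ is. Hence $G_1(\lambda t)=\p(Y\leq\mu(\lambda t))$ is the distribution function of a continuous symmetric law on $\R$ with these tails. This proves Theorems \ref{thm:hspec} and \ref{thm:bspec}.

For Theorem \ref{thm:breg}(2), Lemma \ref{lem:H} shows that $M=\{0\}$ exactly when $h=0$ and $\beta<\tb$. In that case Lemma \ref{lem:laplace} gives $(\sqrt NX)^p\dto Z^p$, and the limit has a continuous law. By \eqref{eq:score} with $g(x)=x^p$ and $s=t-\beta$,
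\[
\hat\beta_N\leq t\quad\Longleftrightarrow\quad(\sqrt NX)^p\leq c_N(t):=\e_{t,0}\big[(\sqrt NX)^p\big].
\]
We evaluate $c_N(t)$ by Lemma \ref{lem:laplace} at the fixed parameter $(t,0)$.
\begin{itemize}
\item Let $0\leq t<\tb$, or let $p$ be even and $t<0$ (so that $H_{t,0}\leq-I$). Then $0$ is the only global maximizer of $H_{t,0}$, and $H_{t,0}''(0)=-1$. Taking $\phi_N(x)=(\sqrt Nx)^p$ gives $c_N(t)\to\e Z^p$.
\item Let $t>\tb$. Taking $\phi_N(x)=x^p$ and using Lemma \ref{lem:H}(c), we see that $\e_{t,0}X^p$ has a positive limit. So $c_N(t)\to\infty$.
\item For odd $p$, reversing all spins shows that $c_N(-t)=-c_N(t)$.
\end{itemize}
Thus $\p(\hat\beta_N\leq t)\to1$ for $t>\tb$. For even $p$ the limit is $\gamma_p$ for all $t<\tb$. For odd $p$ it is $\frac12$ for $|t|<\tb$ and $0$ for $t<-\tb$. \qed

\subsection{Proof of Theorem \ref{thm:hcrit}}

The only leading point is $m_K$ for $g(x)=x$, and $m_1$ for $g(x)=-x$. By \eqref{eq:gauss}, the limit law is
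\[
\tfrac{p_1}2\cN^-(0,a_1)+\tfrac{p_K}2\cN^+(0,a_K)+\big(1-\tfrac{p_1+p_K}2\big)\delta_0.
\]
Lemma \ref{lem:H} gives the value of $K$. In cases (2) and (3) the function $H$ is even, so $p_1=p_K$ and $a_1=a_K$, and the first two terms add up to $p_1\cN(0,a_1)$. In case (2), $p_1=\frac12$. \qed

\subsection{Proof of Theorem \ref{thm:bcrit}}

By Lemma \ref{lem:H}, the five cases cover all critical points, and $0\in M$ only in cases (2) and (5). The same lemma gives the orderings in the table below. The points with the largest value of $m_k^p$ are leading for $g(x)=x^p$, and those with the smallest value are leading for $g(x)=-x^p$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\text{case}&\text{ordering}&\text{limit on }[-\infty,0)&\text{limit on }(0,\infty]\\ \hline
(1)&m_1^p<m_2^p&\frac{p_1}2\cN^-(0,b_1)&\frac{p_2}2\cN^+(0,b_2)\\
(2)&0=m_1^p<m_2^p&\frac{p_1}2\delta_{-\infty}&\frac{p_2}2\cN^+(0,b_2)\\
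(3)&m_2^p<m_1^p&\frac{p_2}2\cN^-(0,b_2)&\frac{p_1}2\cN^+(0,b_1)\\
(4)&m_1^p=m_2^p&\frac12\cN^-(0,b_1)&\frac12\cN^+(0,b_1)\\
(5)&0=m_2^p<m_1^p=m_3^p&p_2\gamma_p\delta_{-\infty}&p_1\cN^+(0,b_1)
\end{array}
\]
The half-normal entries come from \eqref{eq:gauss}, with $w=1$ in case (4) and $w=p_1+p_3=2p_1$ in case (5). The masses at $-\infty$ come from Proposition \ref{prop:tail} with $g(x)=-x^p$ and $\lambda=0$, where the limit $w\,\p(Z^p<\e Z^p)$ does not depend on $t$. Placing the remaining mass at $0$ gives the stated laws. \qed

\section{Recovering the Perturbed Limit Theorem}\label{sec:perturbed}

Although it was not needed above, the intermediate result \cite[Theorem 3.1]{MSB} follows in the same way. Let $f(x):=\bar\beta x^p+\bar hx$ with $\bar\beta,\bar h\in\R$, and let $(\beta_N,h_N):=(\beta,h)+N^{1/r-1}(\bar\beta,\bar h)$.

\begin{cor}
Under $\p_{\beta,h}$ we have $X\dto\sum_kp_k\delta_{m_k}$. Further, let $m$ be an interior point of an interval $A\subseteq[-1,1]$, and suppose that $m$ is the only maximizer of $H$ on the closure of $A$. Then, under $\p_{\beta_N,h_N}(\,\cdot\mid X\in A)$, the variable $N^{1/r}(X-m)$ converges in distribution to the law with density proportional to
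\[
\exp\{H^{(r)}(m)y^r/r!+f'(m)y\}.
\]
\end{cor}

For $r=2$ this law is $\cN(-f'(m)/H''(m),-1/H''(m))$. When $K=1$ one can take $A=[-1,1]$. The hypothesis on the closure of $A$ is the one used in the proof in \cite{MSB}.

\begin{proof}
Let $\varphi$ be bounded and continuous. The first claim is Lemma \ref{lem:laplace} with $\phi_N=\varphi$. For the second, Lemma \ref{lem:H}(a) shows that the first nonvanishing derivative of $H$ at $m$ has order $r$. So the proof of Lemma \ref{lem:laplace} applies to $\p_{\beta,h}(\,\cdot\mid X\in A)$, with $\cX_N$ replaced by $\cX_N\cap A$ and $M$ by $\{m\}$. Apply it to the tame sequences $\varphi(n(x-m))e^{n(f(x)-f(m))}$ and $e^{n(f(x)-f(m))}$, and divide.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:laplace}}\label{app:laplace}

Let $H^*$ be the value of $H$ on $M$. There is a constant $c>0$ such that
\begin{equation}\label{eq:drop}
H(x)-H^*\leq-cD(x)^r\qquad\text{for all }x.
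\end{equation}
This holds near $M$ by Taylor's theorem, and away from $M$ by compactness.

For $x\in\cX_N$, the probability $\p(X=x)$ is proportional to $\rho_N(x)e^{N(H(x)-H^*)}$, where
\[
\rho_N(x):=\sqrt{\pi N/2}\ \binom{N}{N(1+x)/2}2^{-N}e^{NI(x)}.
\]
By Stirling's formula, $\rho_N(x)-(1-x^2)^{-1/2}\to0$ uniformly on compact subsets of $(-1,1)$. In particular, $\rho_N$ is uniformly bounded on $\{D\leq\varepsilon\}$ for some $\varepsilon>0$. Moreover, $\rho_N(x)/\sqrt{\pi N/2}$ is the probability that a $\mathrm{Bin}(N,\frac{1+x}2)$ variable equals its mean. So on $\{D>\varepsilon\}$ we have $\rho_N\leq\sqrt{\pi n^r/2}\leq Ce^{nD}$. Hence $\rho_N$ is tame, with local limits $(1-m_k^2)^{-1/2}$.

We have $\e\phi_N(X)=S_N(\phi_N)/S_N(1)$, where
\[
S_N(\phi):=\frac{2n}N\sum_{x\in\cX_N}\phi(x)\rho_N(x)e^{N(H(x)-H^*)}.
\]
Assign each $x\in\cX_N$ to a nearest $m_k$, and put $y_x:=n(x-m_k)$. The part of $S_N(\phi_N)$ assigned to $m_k$ is the integral over $\R$ of a step function. This function equals the summand at $x$ on $[y_x,y_x+2n/N)$, and vanishes outside these intervals. Since $2n/N\to0$ and $N=n^r$, condition (ii) and Taylor's theorem show that it converges almost everywhere to
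\[
\psi_k(y)\,(1-m_k^2)^{-1/2}\exp\{H^{(r)}(m_k)y^r/r!\}.
\]
By (i) and \eqref{eq:drop}, the summand at $x$ is at most $C_1e^{C_1|y_x|-c|y_x|^r}\leq C_2e^{-|y_x|}$ in absolute value. As $2n/N\leq2$, the step function is dominated by $C_2e^{2-|y|}$. Dominated convergence gives
\[
S_N(\phi_N)\to\sum_{k=1}^Kz_k\,\e\psi_k(Y_k),\qquad z_k:=(1-m_k^2)^{-1/2}\int_{\R}e^{H^{(r)}(m_k)y^r/r!}\,\mathrm dy.
\]
In particular, $S_N(1)\to\sum_kz_k$. If $K\geq2$, then $r=2$ and $z_k=\sqrt{2\pi}\,[(1-m_k^2)a_k]^{-1/2}$. So $z_k/\sum_iz_i=p_k$ in all cases, by \eqref{eq:weights}. The sign of $\beta$ was not used, so the last assertion of the lemma holds as well. \qed

\section{Properties of the Function $H$}\label{app:H}

\begin{proof}[Proof of Lemma \ref{lem:H}]
Put $x_0:=\sqrt{(p-2)/p}$ and $q(x):=(1-x^2)H''(x)$. Then
\[
q(x)=\beta p(p-1)x^{p-2}(1-x^2)-1,\qquad q'(x)=\beta p^2(p-1)x^{p-3}(x_0^2-x^2).
\]
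If $\beta=0$, then $q\equiv-1$. If $\beta>0$, then $q$ strictly increases on $[0,x_0]$ and strictly decreases on $[x_0,1]$. For even $p$ the function $q$ is even, and for odd $p$ we have $q\leq-1$ on $[-1,0]$. Thus $H''$ has at most two zeros in each of $[0,1)$ and $(-1,0]$, and none in $(-1,0]$ when $p$ is odd.

(a) We have $H'(x)=\beta px^{p-1}+h-\tanh^{-1}x\to\mp\infty$ as $x\to\pm1$, so local maximizers are interior. Suppose that $H''(m)=0$ at one of them. Then $H^{(3)}(m)=0$, so $q(m)=q'(m)=0$. This forces $\beta>0$ and $m=\pm x_0$, with the minus sign possible only for even $p$. Hence $q\leq q(m)=0$, with equality at no more than two points. So $H$ is strictly concave and has no other local maximizer. Finally,
\[(1-m^2)H^{(4)}(m)=q''(m)=-2\beta p^2(p-1)m^{p-2}<0.\]

(b) The first claim follows from $H'(0)=h$. By Rolle's theorem, three points of $M$ in an interval would give five zeros of $H'$, and so four zeros of $H''$, in that interval. For odd $p$ this shows $K\leq2$, and $H'(x)-H'(-x)=-2\tanh^{-1}x$ rules out a symmetric pair. For even $p$ and $h\neq0$, the identity $H(x)-H(-x)=2hx$ shows that all points of $M$ have the sign of $h$. So again $K\leq2$.

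(c) Let $h=0$. Since $H'(0)=0$, two positive points of $M$ would give four zeros of $H'$, and so three zeros of $H''$, in $[0,1)$. Hence $M$ has at most one positive point. For odd $p$ we have $H<0=H(0)$ on $[-1,0)$, and for even $p$ the function $H$ is even. It therefore suffices to compare $H(0)=0$ with the values of $H$ on $(0,1]$, where
\[H(x)=x^p\big(\beta-I(x)/x^p\big).\]
As $x\downarrow0$ we have $I(x)\sim x^2/2$, so $I(x)/x^p\to\infty$. This ratio therefore attains a positive minimum $\beta_0$ on $(0,1]$. On that interval, $H$ is negative if $\beta<\beta_0$, has maximum $0$ if $\beta=\beta_0$, and takes a positive value if $\beta>\beta_0$. So $\beta_0=\tb$, and (c) follows.
\end{proof}

\end{document}
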